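\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sW}{\mathscr{W}}

\begin{document}
\title{Nandi's identities, positive $q$-series multisums, and level 2 modules for $\mathrm{A}_{2n-1}^{(2)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Nandi's three mod 14 identities to an infinite family of colored partition identities, whose products are principal characters of level 2 standard modules for $\mathrm{A}_{2n-1}^{(2)}$. We give a manifestly positive multisum for every level 2 standard module of these algebras. We also show that the quadruple sum of Baker, Kanade, Russell, and Sadowski yields manifestly positive generating functions for all three of Nandi's sets of partitions, and we determine which partitions each term counts. No proof uses a computer.
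\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Nandi~\cite{Nan} conjectured three partition identities modulo 14 on the basis of vertex operator computations in the level 4 standard modules of $\mathrm{A}_2^{(2)}$. Takigiku and Tsuchioka~\cite{TT1} proved them. Baker, Kanade, Russell, and Sadowski~\cite{BKRS} then expressed the generating functions of Nandi's sets $\sN_1,\sN_2,\sN_3$, with $x$ marking the number of parts, in terms of
\begin{equation}\label{eq:B}
B_{i,j,k,\ell}=\frac{x^{2i+3j+2k+\ell}\,q^{4i^2+12ij+8ik+4i\ell+12j^2+16jk+8j\ell+6k^2+6k\ell+2\ell^2}}{(q^2;q^2)_i(q^2;q^2)_j(q;q)_k(q;q)_\ell}.
\end{equation}
They showed by a large computer calculation that $\sN_1$ is generated by $\sum B_{i,j,k,\ell}$. Their formulas for $\sN_2$ and $\sN_3$ contain terms of both signs. They also asked which partitions an individual term $B_{i,j,k,\ell}$ counts.

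Nandi's products are the cases $n=6$, $s=3,1,5$ of
\begin{equation}\label{eq:chi}
\chi_{n,s}=\frac{(q^{2n+2};q^{2n+2})_\infty}{(q^2;q^2)_\infty}\,\frac{\theta(q^{2s};q^{2n+2})}{\theta(q^s;q^{2n+2})},
\end{equation}
the principal characters at level 2 of $\mathrm{A}_{2n-1}^{(2)}$. For odd $s$, the cases $n=3,4,5$ are the products of the G\"ollnitz--Gordon identities, the Rogers--Ramanujan identities, and three mod 12 identities conjectured by Kanade and Russell~\cite{KR} and proved in \cite{BJM,Ros}.

Takigiku and Tsuchioka~\cite[Theorem 1.2]{TT2} recently found manifestly positive multisums for $\chi_{n,s}$ when $n\not\equiv2\pmod 3$ and $s\ge\lfloor n/3\rfloor$. They conjectured such sums for $n\equiv 2\pmod 3$ and $s\ge\lfloor n/3\rfloor+2$, and Wang~\cite[Theorem 1.4]{Wan} proved this conjecture. They also showed by computer that their sums for $n=6$ refine to generating functions of $\sN_1$ and $\sN_3$ \cite[Proposition 4.2]{TT2}. Positive series of a different kind for the Kanade--Russell partitions were constructed in~\cite{KS}. The ranges in \cite{TT2,Wan} omit about a third of the modules, including the one belonging to $\sN_2$. To our knowledge, no extension of Nandi's difference conditions to $n\ge7$ has been given.

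We prove three theorems. Theorem~\ref{thm:quad} gives manifestly positive generating functions for all three of Nandi's sets in terms of \eqref{eq:B}, and it interprets every term. With $N=2i+3j+2k+\ell$, the resulting forms of the second and third identities are
\begin{align}
\sum_{i,j,k,\ell\ge0}B_{i,j,k,\ell}\big|_{x=1}\;q^{2j+k}\,(1+q^{2N+1})&=\frac1{\theta(q,q^4,q^6;q^{14})},\label{eq:intro2}\\
\sum_{i,j,k,\ell\ge0}B_{i,j,k,\ell}\big|_{x=1}\;q^{2N-2i}\,(1+q^{2N+2})&=\frac1{\theta(q^2,q^5,q^6;q^{14})}.\label{eq:intro3}
\end{align}
Theorem~\ref{thm:part} is a partition identity with product $\chi_{n,s}$, for every $n\ge5$ and every odd $s\le n$. In it, repeated parts carry colors. For $n=5$ and $n=6$ there is no choice of color, and the theorem is exactly the Kanade--Russell identities and Nandi's identities, which thus receive new proofs. Theorem~\ref{thm:sums} gives a manifestly positive multisum for every $n\ge3$ and every $0\le s\le n$. For odd $s$ and $n\ge 5$ this multisum generates the partitions of Theorem~\ref{thm:part} by weight and number of parts.

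The proofs start by subtracting the staircase $1,3,5,\dots$ from a partition, a device used systematically in~\cite{KR}. After this, Nandi's conditions, including the one of unbounded length, become a nearest-neighbor exclusion rule. One reading of this rule leads to Bressoud's mod 8 partitions~\cite{Bre} and to \eqref{eq:B}. A second reading extends to all $n$. It leads to jagged sequences of the kind used by Feigin, Jimbo, and Miwa~\cite{FJM} and by Jacob and Mathieu~\cite{JM} for the Virasoro minimal models $M(3,p)$. Three functional equations for a single double series then produce both the sums and the products.

\section{Notation and preliminaries}

\subsection{Partitions}
We list the parts of a partition $\lambda$ in weakly \emph{increasing} order. Its weight is $|\lambda|$ and its number of parts is $\#\lambda$. A \emph{run} is a contiguous subsequence of $\lambda$. For a set $\sC$ of partitions, possibly colored, put $f_\sC(x,q)=\sum_{\lambda\in\sC}x^{\#\lambda}q^{|\lambda|}$.

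\subsection{\texorpdfstring{$q$-Series}{q-Series}}
All series are formal. We use the usual symbols $(a_1,\dots,a_r;q)_n$, and we put $\theta(a;q)=(a,q/a;q)_\infty$, with several arguments denoting a product. Throughout,
\[
p=q^2,\qquad (p)_a=(p;p)_a .
\]
Besides Euler's expansions of $1/(z;p)_\infty$ and $(-z;p)_\infty$, we need the following limiting case of the $q$-Chu--Vandermonde sum:
\begin{equation}\label{eq:pent}
\sum_{t=0}^{\min(R,S)}\frac{p^{(R-t)(S-t)}}{(p)_{R-t}(p)_{S-t}(p)_t}=\frac1{(p)_R(p)_S}.
\end{equation}
We also use its generating function and the Durfee rectangle identity:
\begin{equation}\label{eq:durfee}
\sum_{a,b\ge0}\frac{p^{ab}X^aY^b}{(p)_a(p)_b}=\frac{(XY;p)_\infty}{(X,Y;p)_\infty},
\qquad
\sum_{\substack{a,b\ge0\\a-b=j}}\frac{p^{ab}}{(p)_a(p)_b}=\frac1{(p)_\infty}.
\end{equation}
On power series in $z$ whose coefficients are Laurent series in $q$, define linear operators by
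\[
\sigma(z^N)=q^{\binom N2}z^N,\qquad \sL(z^N)=x^Nq^{N^2}.
\]
Note that $\sigma(zf(z))=z\,(\sigma f)(qz)$.

\subsection{Principal characters}
Up to the diagram automorphism, the level 2 dominant weights of $\mathrm{A}_{2n-1}^{(2)}$, $n\ge3$, are $2\Lambda_0$, $\Lambda_0+\Lambda_1$, $\Lambda_2,\dots,\Lambda_n$. We number them $s=0,1,\dots,n$. For $s\ge1$ the principal character is \eqref{eq:chi}; see \cite[\S1.2]{TT2}. For $s=0$, Lepowsky's numerator formula gives $(q^{2n+2};q^{2n+2})_\infty/(p)_\infty$. We let $\chi_{n,0}$ be twice this product, which is the limiting value of \eqref{eq:chi}.

Let $\epsilon_j=1,1,0,-1,-1,0$ for $j\equiv0,1,2,3,4,5\pmod 6$, and put
\[
\alpha^{(m)}_j=\epsilon_j\,q^{mj(j-1)/6}.
\]
The quintuple product identity \cite[\S1.7.3]{Sil} says that
\begin{equation}\label{eq:quint}
\chi_{n,s}=\frac1{(p)_\infty}\sum_{j\in\ZZ}\alpha_j^{(2n+2)}q^{sj}\qquad(0\le s\le n).
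\end{equation}

\section{Warmups}

\subsection{Removing a staircase}\label{sec:heights}
Call a partition \emph{spaced} if the part $1$ occurs at most once and there is no run of the form
\begin{equation}\label{eq:N1}
(a,a+1),\quad(a,a,a),\quad(a,a,a+2),\quad(a,a+2,a+2),\quad(a,a+3,a+3).
\end{equation}
Such a partition consists of \emph{blocks}, which are \emph{singles} $(a)$ and \emph{pairs} $(a,a)$. If a block is preceded by $t$ parts, its \emph{height} is $a-2t-1$ for a single and $a-2t-2$ for a pair. This is the mean of its entries after $1,3,5,\dots$ has been subtracted from the partition. Let $f_h$ and $g_h$ be the numbers of singles and of pairs of height $h$.

\begin{lem}\label{lem:heights}
The map $\lambda\mapsto(f_h,g_h)_{h\ge0}$ is a bijection from spaced partitions to finitely supported sequences of pairs of nonnegative integers. Moreover,
\[
x^{\#\lambda}q^{|\lambda|}=\sL\Big(\prod_{h\ge0}(zq^h)^{f_h+2g_h}\Big).
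\]
\end{lem}
\begin{proof}
Consider consecutive blocks with parts $a<b$. Their heights differ by $b-a-2$, $b-a-3$ or $b-a-4$, according as none, one or both of the blocks are pairs. Avoiding \eqref{eq:N1} means that no part occurs three times, that $b-a\ge4$ if the second block is a pair, that $b-a\ge3$ if the first is a pair, and that $b-a\ge2$ always. Equivalently, heights weakly increase, and at each height the pairs precede the singles. The first block has nonnegative height unless it is $(1,1)$. This proves the bijection. The formula follows from $1+3+\dots+(2N-1)=N^2$.
\end{proof}

\subsection{The terms of Bressoud's mod 8 sum}\label{sec:words}
A \emph{word} is a finitely supported sequence $w=w_1w_2\cdots$ of nonnegative integers. Put $\#w=\sum w_h$ and $|w|=\sum hw_h$. For $0\le c\le\kappa$, let $\sW_{\kappa,c}$ be the set of words with $w_1\le c$ and $w_h+w_{h+1}\le\kappa$ for all $h$. For $c\in\{1,3\}$, let $\sB_c$ consist of the words in $\sW_{3,c}$ such that, whenever two adjacent letters have sum $3$, the one in odd position is odd. These are frequency sequences of Bressoud's partitions~\cite{Bre}.

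The \emph{$\kappa$-reduction} of $w\in\sW_{\kappa,c}$ is obtained by reading $w$ from left to right. If the first unread letter and its successor have sum $\kappa$, we call them a \emph{domino} and delete both. Otherwise we keep the first unread letter and move on by one place. The next lemma is a version of Warnaar's particle motion~\cite{War}; see also \cite{Kur,DJK}. We include a proof.

\begin{lem}\label{lem:red}
Let $\kappa\ge1$. The $\kappa$-reduction maps $\sW_{\kappa,c}$ to $\sW_{\kappa-1,\min(c,\kappa-1)}$. Fix $w'$ in the latter set and $d\ge0$. The words $w\in\sW_{\kappa,c}$ with reduction $w'$ and $d$ dominoes satisfy $\#w=\#w'+\kappa d$ and
\[
\sum_w q^{|w|}=\frac{q^{|w'|+\kappa d^2+2d\,\#w'+(\kappa-c)d}}{(q;q)_d}.
\]
If $\kappa=3$, $c\in\{1,3\}$, and $w$ is restricted to $\sB_c$, the same holds with denominator $(p)_d$.
\end{lem}
\begin{proof}
Put $b_1=c$ and $b_h=\kappa-1-w'_{h-1}$ for $h\ge2$. Insert dominoes $(a_1,\kappa-a_1),\dots,(a_t,\kappa-a_t)$ immediately before $w'_h$, and do the same for every $h$. The result lies in $\sW_{\kappa,c}$, and the reading finds exactly these dominoes, if and only if for every $h$
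\[
b_h\ge a_1\ge\dots\ge a_t\ge w'_h .
\]
Here $t=0$ is allowed. In particular $w'_h\le b_h$, which is the first assertion.

Thus $w$ amounts to a multiset of $d$ \emph{sites} $(h,a)$ with $w'_h\le a\le b_h$. Give a site the \emph{cost}
\[
\kappa(h+1)-a+2\sum_{t\ge h}w'_t .
\]
Each domino moves everything after it by two places. Hence $|w|-|w'|$ is the total cost plus $\kappa d(d-1)$. Order the sites by increasing $h$ and then by decreasing $a$. The first cost is $2\kappa-c+2\#w'$. Each further site costs one more than its predecessor, including at the passage from $(h,w'_h)$ to $(h+1,b_{h+1})$. This gives the formula.

Now let $\kappa=3$. A domino at the site $(h,a)$ starts at a position congruent to $h$ modulo 2, so its letter in odd position is congruent to its cost. Any other two adjacent letters with sum $3$ overlap a domino in a string $a,3-a,a$, and they impose the same parity condition as that domino. So $w\in\sB_c$ if and only if all the costs used are odd. The least cost $6-c+2\#w'$ is odd, and the last assertion follows.
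\end{proof}

Apply the $3$-, $2$- and $1$-reductions in turn to $w\in\sB_c$, and let $j,k,\ell$ be the numbers of dominoes deleted. The final word is zero. By Lemma~\ref{lem:red}, the words with given $(j,k,\ell)$ satisfy
\begin{equation}\label{eq:bress}
\sum_w z^{\#w}q^{|w|}=\frac{z^{3j+2k+\ell}q^{3j^2+2k^2+\ell^2+4jk+2j\ell+2k\ell}}{(p)_j(q;q)_k(q;q)_\ell}\times
\begin{cases}1,&c=3,\\ q^{2j+k},&c=1.\end{cases}
\end{equation}

\section{Quadruple sums for Nandi's identities}

\subsection{The identities}
Let $\sN$ be the set of spaced partitions with no run of the form
\begin{align}
&(a,a,a+3)&&\text{with $a$ even},\label{eq:N2}\\
&(a,a+4,a+4)\ \text{ or }\ (a,a,a+4)&&\text{with $a$ odd},\label{eq:N3}\\
&(a,a,a+3,a+5,\dots,a+2t+3,a+2t+6)&&\text{with $a$ odd and $t\ge0$}.\label{eq:N4}
\end{align}
These are the conditions of \cite[\S5.1]{BKRS}, read in increasing order and with the odd-weight hypotheses made explicit. (For even $a$, the run \eqref{eq:N4} is already excluded by \eqref{eq:N2}.) We have added the requirement that $1$ is not repeated, which holds in each of Nandi's three sets:
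\begin{itemize}
\item $\sN_1$ consists of the $\lambda\in\sN$ with no part $1$;
\item $\sN_2$ consists of the $\lambda\in\sN$ in which none of $1,2,3$ is repeated;
\item $\sN_3$ consists of the $\lambda\in\sN$ with no part $1$ or $3$, at most one part $2$, and no run $(2,4,\dots,2t,2t+3)$ with $t\ge1$.
\end{itemize}

\begin{thm}\label{thm:quad}
With $N=2i+3j+2k+\ell$ and sums over $i,j,k,\ell\ge0$,
\begin{align}
f_{\sN_1}(x,q)&=\sum B_{i,j,k,\ell},\label{eq:Q1}\\
f_{\sN_2}(x,q)&=\sum B_{i,j,k,\ell}\;q^{2j+k}\,(1+xq^{2N+1}),\label{eq:Q2}\\
f_{\sN_3}(x,q)&=\sum B_{i,j,k,\ell}\;q^{2N-2i}\,(1+xq^{2N+2}).\label{eq:Q3}
\end{align}
More precisely, each partition in $\sN_1$, $\sN_2$ or $\sN_3$ has a \emph{type} $(i,j,k,\ell;\varepsilon)$, defined in \S\ref{sec:type}. In \eqref{eq:Q1}, each term generates the partitions of type $(i,j,k,\ell;0)$. In \eqref{eq:Q2} and \eqref{eq:Q3}, the two halves of each term generate those of types $(i,j,k,\ell;0)$ and $(i,j,k,\ell;1)$.
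\end{thm}

Formula \eqref{eq:Q1}, without the interpretation of its terms, is due to \cite{BKRS}. Setting $x=1$ and using Nandi's identities gives \eqref{eq:intro2} and \eqref{eq:intro3}.

\subsection{Heights and types}\label{sec:type}

\begin{prop}\label{prop:local}
A spaced partition lies in $\sN$ if and only if
\begin{enumerate}
\item[(a)] $f_hg_h=0$ for every even $h$, and
\item[(b)] for every odd $h$, we have $g_h\le1$, and $g_h=1$ implies $f_{h-1}=f_{h+1}=0$.
\end{enumerate}
Within $\sN$, the set $\sN_1$ is defined by $f_0=0$, the set $\sN_2$ by $g_0=g_1=0$, and the set $\sN_3$ by $f_0=f_2=g_0=g_1=0$.
\end{prop}
\begin{proof}
The height of a pair has the parity of its part. The run \eqref{eq:N2} is a pair of even height followed by a single of the same height, so avoiding it is (a).

Let $h$ be odd. The first run in \eqref{eq:N3} is a pair of height $h$ preceded by another such pair or by a single of height $h-1$. Avoiding it means that $g_h\le1$ and $g_hf_{h-1}=0$. Given this, the second run in \eqref{eq:N3} and the runs \eqref{eq:N4} together describe a pair of height $h$, followed by zero or more singles of height $h$, followed by a single of height $h+1$. By (a), $f_{h+1}>0$ forces $g_{h+1}=0$. So such a run occurs exactly when $g_hf_{h+1}>0$. This gives (b).

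By (a) and (b), the conditions $f_0>0$, $g_0>0$ and $g_1>0=g_0$ say respectively that the first block is $(1)$, $(2,2)$ and $(3,3)$. These blocks can only occur first, so the claims about $\sN_1$ and $\sN_2$ follow. If $f_0=g_0=g_1=0$, then $\lambda$ begins with $2,4,\dots,2f_1$. In that case $f_2>0$ exactly when the next block is the single $2f_1+3$, which gives the claim about $\sN_3$.
\end{proof}

For $\lambda\in\sN$, let $w_0\in\{0,1\}$ be the parity of $f_0$. For $h\ge1$, put
\begin{equation}\label{eq:w}
w_h=\begin{cases}
2g_h+(f_h\bmod 2)&\text{if $h$ is odd},\\
0,\ 1,\ 2&\text{if $h$ is even and $f_h$ is zero, odd, even and positive, respectively.}
\end{cases}
\end{equation}
For $h\ge0$, define $\pi_h\ge0$ by $f_h+2g_h=w_h+2\pi_h$. To $\lambda$ we attach a word $W$ and a number $\varepsilon$:
\[
(W,\varepsilon)=\begin{cases}(w_1w_2\cdots,\ w_0)&\text{for $\sN_1$ and $\sN_2$},\\ (w_3w_4\cdots,\ w_1)&\text{for $\sN_3$}.\end{cases}
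\]
The \emph{type} of $\lambda$ is $(i,j,k,\ell;\varepsilon)$, where $i=\sum\pi_h$ and $j,k,\ell$ are the numbers of dominoes deleted from $W$ as in \S\ref{sec:words}.

For example, $(2,2,6,9,11,17,17)\in\sN_1$ has $g_0=f_1=g_5=1$ and $f_2=2$. Here $i=\pi_0=1$ and $W=120020\cdots$. We delete $12$ and then $02$, so the type is $(1,1,1,0;0)$.

\subsection{Proofs of the sum sides}
\begin{proof}[Proof of Theorem~\ref{thm:quad}]
For odd $h$, the map $(f_h,g_h)\mapsto(w_h,\pi_h)$ is a bijection from $\{g_h\le1\}$ to $\{0,1,2,3\}\times\ZZ_{\ge0}$. For even $h\ge2$, it is a bijection from $\{f_hg_h=0\}$ to $\{0,1,2\}\times\ZZ_{\ge0}$. The rest of (b) says that a letter $2$ or $3$ in odd position has only zeros as neighbors. So the allowed adjacent letters, with the one in odd position written first, are
\[
00,\ 01,\ 02,\ 10,\ 11,\ 20,\ 12,\ 30 .
\]
This is the condition defining $\sB_3$. By Proposition~\ref{prop:local}, the map $\lambda\mapsto(W,\varepsilon,\pi)$ is therefore a bijection onto the following data:
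\[
\begin{array}{llll}
\sN_1:& W\in\sB_3,&\varepsilon=0,&\pi\text{ arbitrary};\\
\sN_2:& W\in\sB_1,&\varepsilon\in\{0,1\},&\pi\text{ arbitrary};\\
\sN_3:& W\in\sB_3,&\varepsilon\in\{0,1\},&\pi_0=0.
\end{array}
\]
We now sum the monomials $\prod_h(zq^h)^{w_h+2\pi_h}$ over a fixed type. The sequence $\pi$ contributes $z^{2i}/(p)_i$, with an extra factor $q^{2i}$ for $\sN_3$. The word contributes \eqref{eq:bress}, with $z$ replaced by $zq^2$ for $\sN_3$. The number $\varepsilon$ contributes $z^\varepsilon$ for $\sN_2$ and $(zq)^\varepsilon$ for $\sN_3$. The total degree in $z$ is $N+\varepsilon$. Apply $\sL$, as in Lemma~\ref{lem:heights}, and note that
\[
N^2+3j^2+2k^2+\ell^2+4jk+2j\ell+2k\ell
\]
is the exponent of $q$ in \eqref{eq:B}. This gives the stated terms.
\end{proof}

The two monomials in \eqref{eq:Q2} and \eqref{eq:Q3} cannot be replaced by one.

\begin{prop}
Neither $f_{\sN_2}(x,q)$ nor $f_{\sN_3}(x,q)$ equals $\sum B_{i,j,k,\ell}\,q^{Ai+Bj+Ck+D\ell}$ for any integers $A,B,C,D$.
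\end{prop}
\begin{proof}
The coefficient of $x$ in this sum is $q^{2+D}/(1-q)$. In $f_{\sN_3}$ it is $q^2+q^4/(1-q)$, which is not of this form. For $\sN_2$ it forces $D=-1$. The coefficient of $x^2$ then gives $q^{4+A}+q^{6+C}+q^{7+C}=q^4+q^5+q^8$, so $A=4$ and $C=-2$. In the coefficient of $x^3$, only the term $q^{12+B}/(1-q^2)$ can now contribute below $q^{11}$. It cannot account for both $(1,3,5)$ and $(1,3,6)$.
\end{proof}

\section{New mod \texorpdfstring{$2n+2$}{2n+2} identities}

\subsection{The identities}
Fix $n\ge5$. An \emph{$n$-coloring} of a spaced partition gives each pair $(a,a)$ a color $c$ with
\[
0\le c\le n-5,\qquad c\equiv a\pmod 2,
\]
in such a way that the colors of pairs of equal height weakly increase. The \emph{window} of a pair of height $h$ and color $c$ is the interval $[h-c,h+c]$. Its endpoints are even. For odd $s$ with $1\le s\le n$, let $\sC_{n,s}$ be the set of $n$-colored spaced partitions satisfying the difference conditions
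\begin{enumerate}
\item[(C1)] no single of even height has its height in the window of a pair;
\item[(C2)] if two pairs have positive colors, then neither window contains the other;
\end{enumerate}
and the initial conditions
\begin{enumerate}
\item[(I1)] singles of even height have height at least $s-1$, and if $s=n$ then no single has height $1$;
\item[(I2)] a pair of color $c>0$ has height greater than $|c+2-s|$;
\item[(I3)] if $s\in\{1,n-1,n\}$, then no pair has height $0$.
\end{enumerate}

\begin{thm}\label{thm:part}
For $n\ge5$ and odd $s$ with $1\le s\le n$, we have $f_{\sC_{n,s}}(1,q)=\chi_{n,s}$. In particular, if $2s\ne n+1$, then $\sC_{n,s}$ has as many elements of each weight as there are partitions of that weight whose parts are either congruent to $\pm s$, or even and not congruent to $0,\pm2s$, modulo $2n+2$.
\end{thm}

For $n=6$ the color of a pair is the parity of its height, and Proposition~\ref{prop:local} gives
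\[
\sC_{6,3}=\sN_1,\qquad\sC_{6,1}=\sN_2,\qquad\sC_{6,5}=\sN_3 .
\]
For $n=5$ the conditions say that there are no consecutive parts, that odd parts do not repeat, and that a repeated even part differs by at least $4$ from its neighbors. For $s=1,3,5$ the initial conditions forbid, respectively, the pair $(2,2)$, the part $1$, and all parts below $4$. These are the three Kanade--Russell sets \cite[\S3.1]{KR}.

The first new case is $n=7$. For example, $\sC_{7,1}$ has eleven elements of weight $12$ (subscripts are colors):
\[
(12),\ (1,11),\ (2,10),\ (3,9),\ (4,8),\ (5,7),\ (6,6)_0,\ (6,6)_2,\ (1,3,8),\ (1,4,7),\ (2,4,6).
\]
There are also eleven partitions of $12$ into parts $1,4,6,8,10,12$.

We turn to the sum sides. Let $n\ge3$ and $0\le s\le n$. Write $n=3k+\nu$ with $\nu\in\{0,1,2\}$, and put
\[
r=2k-2,\qquad \mu=2\nu+2,\qquad m=2n-4=3r+\mu,\qquad
\tau=\begin{cases}2,&s=n,\\0,&s<n.\end{cases}
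\]
For $0\le d\le\max(\nu,1)$, define
\begin{gather*}
\beta^{0,d}_M=\frac1{(p)_M},\qquad
\beta^{1,d}_M=\sum_{a+2b=M}\frac{p^{\binom a2-db}}{(p)_a(p)_b},\\
\beta^{2,d}_M=\sum_{a+2b+3c+3c'=M}\frac{p^{ab+\xi_d}}{(p)_a(p)_b(p^3;p^3)_c(p^3;p^3)_{c'}},
\end{gather*}
where $\xi_0=b+c+2c'$, $\xi_1=-b-c+c'$ and $\xi_2=-2b-2c-c'$. The sums below run over $t,a_0,\dots,a_r\ge0$. We write
\[
N_\rho=a_0+2(a_1+\dots+a_\rho),\qquad N=N_r+t,\qquad
T=\frac{x^Nq^{N^2+t^2+\tau t+\binom{N_0}2+\dots+\binom{N_{r-1}}2}}{(p)_t(p)_{a_1}\cdots(p)_{a_r}} .
\]
If $s\ge k$, put $\gamma_\rho=\max(r-\rho,\,2s-\mu-3\rho)$ and
\begin{equation}\label{eq:Fa}
F_{n,s}(x,q)=\sum T\,\beta_{a_0}^{\nu,\min(s-k,\nu)}\,q^{(s-1)a_0+\gamma_1a_1+\dots+\gamma_ra_r}.
\end{equation}
If $s<k$ and $k\ge2$, put $U=2k-1-s$, $\gamma_\rho=\max(r-\rho,\,2U+2-3\rho)$ and
\begin{equation}\label{eq:Fb}
F_{n,s}(x,q)=\sum T\,\beta_{a_0}^{\nu,0}\Big(q^{Ua_0+\gamma_1a_1+\dots+\gamma_ra_r}+xq^{2N+1}\sum_{y=1}^{k-s}q^{E_y}\Big),
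\end{equation}
where
\[
E_y=U-2y+(U-y)N_y-\sum_{\rho=1}^y\rho a_\rho+\sum_{\rho=y+1}^r(\gamma_\rho a_\rho+N_{\rho-1}).
\]
In the remaining case $s=0$, $k=1$, put
\begin{equation}\label{eq:Fc}
F_{n,0}(x,q)=\sum T\,q^{a_0}\big(\beta^{\nu,0}_{a_0}+xq^{2N}\beta_{a_0}^{\nu,1}\big).
\end{equation}
All these sums are manifestly positive.

\begin{thm}\label{thm:sums}
For all $n\ge3$ and $0\le s\le n$, we have $F_{n,s}(1,q)=\chi_{n,s}$. If $n\ge5$ and $s$ is odd, then $F_{n,s}(x,q)=f_{\sC_{n,s}}(x,q)$.
\end{thm}

In the ranges of $s$ treated in \cite{TT2,Wan}, the sums \eqref{eq:Fa} have the same shape as the sums found there. What we add in those ranges is the meaning of $x$ and a uniform proof. The smallest instance of \eqref{eq:Fb} with odd $s$ is
\[
f_{\sN_2}(x,q)=\sum_{t,a_0,a_1,a_2\ge0}\frac{x^Nq^{N^2+t^2+a_0^2+2a_0a_1+2a_1^2+a_0+2a_1}\,(1+xq^{2N+1})}{(p)_t(p)_{a_0}(p)_{a_1}(p)_{a_2}},
\qquad N=t+a_0+2a_1+2a_2 .
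\]

\subsection{Difference equations}
In this subsection $m,u,v$ are arbitrary integers. Define
\[
J_m(u,v)=\sum_{a,b\ge0}\alpha^{(m)}_{a-b}\,\frac{z^{a+b}q^{ua+vb}}{(p)_a(p)_b}.
\]
This series has constant term $1$ in $z$. Replacing $z$ by $zq$ adds $1$ to both $u$ and $v$.

\begin{prop}\label{prop:rels}
We have
\begin{align}
J_m(u,v)&=J_m(u+2,v)+zq^uJ_m(v,u),\label{eq:R1}\\
J_m(u,v)&=J_m(u,v+2)\qquad\text{if }u-v=m,\label{eq:R2}\\
J_m(u,v)&=\frac{\sigma J_{m-3}(u,v+1)}{(z^2q^{u+v};p)_\infty}.\label{eq:R3}
\end{align}
\end{prop}
\begin{proof}
Cancel the factor $1-p^a$ in $J_m(u,v)-J_m(u+2,v)$ and shift $a$. The result is $zq^u$ times the series for $J_m(u,v)$ with $\alpha^{(m)}_{a-b}$ replaced by $\alpha^{(m)}_{a-b+1}=\alpha^{(m)}_{b-a}$. This proves \eqref{eq:R1}.

In the same way, for $u=v+m$,
\[
J_m(u,v)-J_m(u,v+2)=zq^v\sum_{a,b\ge0}\epsilon_{a-b-1}\,q^{m((a-b)^2+2)/6+m(a+b)/2}\,\frac{(zq^v)^{a+b}}{(p)_a(p)_b}.
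\]
Since $\epsilon_{j-1}=-\epsilon_{-j-1}$, the summand is antisymmetric in $a$ and $b$. This proves \eqref{eq:R2}.

Finally, $\binom{a+b}2+b=\binom{a-b}2+2ab$ and $q^{\binom j2}\alpha_j^{(m-3)}=\alpha^{(m)}_j$. Hence
\begin{equation}\label{eq:sigmaJ}
\sigma J_{m-3}(u,v+1)=\sum_{a,b\ge0}\alpha^{(m)}_{a-b}\,\frac{p^{ab}z^{a+b}q^{ua+vb}}{(p)_a(p)_b}.
\end{equation}
Multiply by $\sum_t(z^2q^{u+v})^t/(p)_t$ and use \eqref{eq:pent} with $R=a+t$ and $S=b+t$. This gives \eqref{eq:R3}, which is a form of the Bailey lemma.
\end{proof}

Let $D\ge0$ be even and let $u\equiv v\pmod2$. Put $H_D(u,v)=\sum z^Nq^{e_1+\dots+e_N}$, summed over all sequences of $N\ge0$ integers congruent to $u$ modulo $2$ such that
\begin{equation}\label{eq:jag}
e_1\ge u,\qquad e_2\ge v,\qquad e_{t+1}\ge e_t-D,\qquad e_{t+2}>e_t,
\end{equation}
whenever the entries involved exist. Sequences of this kind appear in \cite{FJM,JM}.

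\begin{prop}\label{prop:H}
If $|u-v|\le D+2$, then
\[
H_D(u,v)=\sigma J_{D+3}(u,v-1)=(z^2q^{u+v-2};p)_\infty\,J_{D+6}(u,v-2).
\]
\end{prop}
\begin{proof}
The second equality is \eqref{eq:R3}. For the first, separate the sequences with $e_1=u$, and note that the bound on $e_2$ is redundant when $u-v\ge D$. We obtain
\begin{align*}
H_D(u,v)&=H_D(u+2,v)+zq^uH_D(v,u+2)&&\text{if }-D-2\le u-v\le D,\\
H_D(u,v)&=H_D(u,v+2)&&\text{if }u-v=D+2 .
\end{align*}
All arguments stay in the stated range. By \eqref{eq:R1} and \eqref{eq:R2}, the series $\sigma J_{D+3}(u,v-1)$ satisfy the same equations.

Suppose the two families differ. Let $N$ be the least degree in $z$ at which they do, and let $\Delta(u,v)$ be the difference of the coefficients of $z^N$. Then $N\ge1$, and the equations give
\[
\Delta(u,v)=\Delta(v+D+2,v)=\Delta(v+D+2,v+2)=\Delta(v+D+4,v+2)=q^{2N}\Delta(v+D+2,v).
\]
So $\Delta=0$, a contradiction.
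\end{proof}

\begin{prop}\label{prop:seeds}
For $\nu\in\{0,1,2\}$ and $0\le d\le\max(\nu,1)$,
\[
J_{2\nu+2}(u,u-2d)=\sum_{M\ge0}\beta^{\nu,d}_M(zq^u)^M .
\]
\end{prop}
\begin{proof}
We may take $u=0$. By \eqref{eq:R1} and \eqref{eq:R2}, we have $(1-z)J_2(0,0)=J_2(2,2)$ and $J_2(0,-2)=J_2(0,0)$. So both series equal $1/(z;p)_\infty$.

Similarly $J_1(0,-1)=J_1(0,1)=J_1(2,3)+zJ_1(1,2)$. Thus $P(z)=\sigma J_1(0,1)$ satisfies $P(z)=(1+z)P(pz)$. By \eqref{eq:R3}, $J_4(0,-2d)=(-z;p)_\infty/(z^2p^{-d};p)_\infty$ for $d=0,1$.

For $D=0$, the sequences \eqref{eq:jag} are weakly increasing, with no entry occurring three times. Proposition~\ref{prop:H} therefore gives
\[
J_6(0,0)=\frac{(z^3p^3;p^3)_\infty}{(z,z^2p;p)_\infty},\qquad
J_6(0,-2d)=\frac{(z^3;p^3)_\infty}{(z,z^2p^{-d};p)_\infty}\quad(d=1,2).
\]
Apply the first identity in \eqref{eq:durfee} with $X=z$ and $Y=z^2p$, $z^2p^{-1}$, $z^2p^{-2}$, respectively. The remaining factors are the reciprocals of $(z^3p,z^3p^2;p^3)_\infty$, $(z^3p^{-1},z^3p;p^3)_\infty$ and $(z^3p^{-2},z^3p^{-1};p^3)_\infty$. Expanding them gives $\beta^{2,d}_M$.
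\end{proof}

\subsection{Proofs of the identities}
Return to $m=2n-4$, and put
\[
G_{n,s}=(-zq^{1+\tau};p)_\infty\,J_m(s-1,\,1-s+\tau).
\]
Theorems~\ref{thm:part} and~\ref{thm:sums} follow at once from the next three propositions, which evaluate $\sL G_{n,s}$ in three ways.

\begin{prop}
For $n\ge3$ and $0\le s\le n$, we have $\sL G_{n,s}|_{x=1}=\chi_{n,s}$.
\end{prop}
\begin{proof}
Put $u=s-1$ and $v=1-s+\tau$, so that $u+v=\tau$. Expanding the product gives
\[
\sL G_{n,s}|_{x=1}=\sum_{a,b,t\ge0}\alpha^{(m)}_{a-b}\,\frac{q^{(a+b+t)^2+t^2+u(a+t)+v(b+t)}}{(p)_a(p)_b(p)_t}.
\]
With $R=a+t$ and $S=b+t$, we have $(a+b+t)^2+t^2=R^2+S^2+2ab$. By \eqref{eq:pent} and the identity $R^2+S^2=\binom{R+S}2+\binom{R-S}2+R$, the sum equals
\[
\sum_{R,S\ge0}\alpha^{(m)}_{R-S}\,\frac{q^{R^2+S^2+uR+vS}}{(p)_R(p)_S}=\sigma J_{2n-1}(s,\,1-s+\tau)\big|_{z=1}.
\]
When $s=n$, equation \eqref{eq:R2} allows us to drop $\tau$. So in every case \eqref{eq:sigmaJ} turns this into
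\[
\sum_{a,b\ge0}\alpha^{(2n+2)}_{a-b}\,q^{s(a-b)}\frac{p^{ab}}{(p)_a(p)_b},
\]
which is $\chi_{n,s}$ by \eqref{eq:durfee} and \eqref{eq:quint}. In each of these sums only finitely many terms contribute to a given power of $q$, so the rearrangements are valid.
\end{proof}

\begin{prop}
For $n\ge5$ and odd $s$ with $1\le s\le n$, we have $\sL G_{n,s}=f_{\sC_{n,s}}(x,q)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:heights}, an element of $\sC_{n,s}$ is a multiset of singles and colored pairs with prescribed heights. Give a single of height $h$ the weight $zq^h$, and a pair the weight $z^2q^{2h}$. We must show that the total weight of $\sC_{n,s}$ is $G_{n,s}$. We split an element into three independent pieces.

The singles of odd height are subject only to (I1). They contribute $1/(zq^{1+\tau};p)_\infty$.

Next let $h$ be even, and let $g^0_h$ count the pairs of height $h$ and color $0$. By (C1), $f_hg^0_h=0$. Define $w_h$ as in \S\ref{sec:type}, and write $f_h+2g_h^0=w_h+2\pi_h$. For $h\ge2$, the pair $(f_h,g^0_h)$ corresponds bijectively to $w_h\in\{0,1,2\}$ and $\pi_h\ge0$, and $w_h>0$ if and only if $f_h>0$. At $h=0$ there are three cases.
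\begin{itemize}
\item If $s=1$, then $g_0^0=0$ and, by (I2), no window contains $0$. So $w_0\in\{0,1\}$ and $\pi_0\ge0$ are free.
\item If $3\le s\le n-2$, then $w_0=0$ and $\pi_0=g_0^0$ is free.
\item If $s\ge n-1$, then $w_0=\pi_0=0$.
\end{itemize}
Hence the $\pi_h$ contribute $1/(z^2;p^2)_\infty$ if $s\le n-2$, and $1/(z^2p^2;p^2)_\infty$ otherwise.

The third piece consists of the windows of the pairs of positive color, together with $w_h$ copies of each even point $h$. Put $D=2n-10$. The windows have even endpoints and positive length at most $D$. By (C1) and (C2), no window contains one of the points or another window. So these items can be listed with both endpoints strictly increasing, except that a point may be listed twice. Write each window as its right endpoint followed by its left endpoint, and each point as itself. This gives a sequence of even integers of the same weight, with $e_{t+1}\ge e_t-D$ and $e_{t+2}>e_t$. Its descents are exactly the windows.

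Conversely, such a sequence has no two consecutive descents, so it splits uniquely into descents and points. The inequalities $e_{t+2}>e_t$ then say that both endpoints increase strictly from each item to the next, apart from points occurring exactly twice. So the correspondence is bijective.

Condition (I2) is equivalent to $h+c\ge s-1$ and $h-c\ge3-s$. Since the endpoints increase, (I2), the first half of (I1), and the rule $w_0\le1$ together amount to $e_1\ge s-1$ and $e_2\ge3-s$. The third piece therefore contributes $H_D(s-1,3-s)$.

If $s\le n-2$, then Proposition~\ref{prop:H} applies directly, and the total weight is
\[
\frac{(z^2;p)_\infty\,J_m(s-1,1-s)}{(zq;p)_\infty(z^2;p^2)_\infty}=(-zq;p)_\infty\,J_m(s-1,1-s)=G_{n,s}.
\]
If $s\ge n-1$, then the bound on $e_2$ is redundant and $2s-m=2+\tau$. By Proposition~\ref{prop:H} and \eqref{eq:R2},
\begin{align*}
H_D(s-1,3-s)=H_D(s-1,s-3-D)&=(z^2q^{2+\tau};p)_\infty\,J_m(s-1,s+1-m)\\
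&=(z^2q^{2+\tau};p)_\infty\,J_m(s-1,1-s+\tau).
\end{align*}
For $\tau\in\{0,2\}$ we have $(z^2q^{2+\tau};p)_\infty/(z^2p^2;p^2)_\infty=(zq^{1+\tau},-zq^{1+\tau};p)_\infty$. So the total weight is again $G_{n,s}$.
\end{proof}

\begin{prop}
For $n\ge3$ and $0\le s\le n$, we have $\sL G_{n,s}=F_{n,s}(x,q)$.
\end{prop}
\begin{proof}
We lower the index of $J$ from $3r+\mu$ to $\mu$ by $r$ applications of \eqref{eq:R3}, and finish with Proposition~\ref{prop:seeds}. Applying \eqref{eq:R3} to $J_{3\rho+\mu}(u,v)$ introduces a variable $a_\rho$ with the factor $(z^2q^{u+v})^{a_\rho}/(p)_{a_\rho}$. It also multiplies the terms of degree $N_{\rho-1}$ of the next series by $q^{\binom{N_{\rho-1}}2}$. The product $(-zq^{1+\tau};p)_\infty=\sum_tz^tq^{t^2+\tau t}/(p)_t$ and the operator $\sL$ supply the rest of $T$. It remains to follow the arguments $u$ and $v$.

\emph{Case $s\ge k$.} We claim that the series at stage $\rho$ is $J_{3\rho+\mu}(s-1,\gamma_\rho-s+1)$. For $\rho=r$, this is clear when $s\le n-2$, since then $\gamma_r=0$. When $s\ge n-1$ we have $\gamma_r=\tau+2$, and the claim follows from \eqref{eq:R2}.

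Equation \eqref{eq:R3} leads from stage $\rho$ to $J_{3\rho-3+\mu}(s-1,\gamma_\rho-s+2)$. The two numbers in the maximum defining $\gamma_\rho$ have the same parity. If the first is strictly larger, then $\gamma_{\rho-1}=\gamma_\rho+1$, as required. Otherwise $\gamma_{\rho-1}=\gamma_\rho+3$. The two arguments then differ by $3\rho-3+\mu$, so \eqref{eq:R2} raises the second one by $2$. This proves the claim. At stage $0$ the arguments differ by $2s-2-\gamma_0=2\min(s-k,\nu)$, and we obtain \eqref{eq:Fa}.

\emph{Case $s<k$, $k\ge2$.} Here $1\le k-s\le r$. At the stages $\rho>k-s$ we apply \eqref{eq:R3} alone, and the sum of the arguments is $r-\rho=\gamma_\rho$. We arrive at $J_{3y+\mu}(U-2y,U-y)$ with $y=k-s$. For $y=k-s,\dots,1$ we now use \eqref{eq:R1} in the form
\[
J_{3y+\mu}(U-2y,U-y)=J_{3y+\mu}(U-2y+2,U-y)+zq^{U-2y}J_{3y+\mu}(U-y,U-2y).
\]
In the first term the arguments sum to $2U+2-3y=\gamma_y$, and \eqref{eq:R3} leads to the left side with $y$ replaced by $y-1$. This branch ends at $J_\mu(U,U)$ and gives the first monomial in \eqref{eq:Fb}.

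To the second term we apply \eqref{eq:R3} $y$ times. At stage $\rho\le y$ the arguments are $(U-y,U-y-\rho)$, and we end at $J_\mu(U-y,U-y)$. This gives the exponent $U-2y+(U-y)N_y-\sum_{\rho\le y}\rho a_\rho$. The extra factor $z$ raises the degree by one at every stage $\rho>y$. Each such stage therefore contributes $\gamma_\rho a_\rho+N_{\rho-1}$, and $\sL$ contributes the extra factor $xq^{2N+1}$. In total we get $xq^{2N+1+E_y}$, which proves \eqref{eq:Fb}.

\emph{Case $s=0$, $k=1$.} Here $r=0$, and \eqref{eq:R1} gives $J_\mu(-1,1)=J_\mu(1,1)+zq^{-1}J_\mu(1,-1)$. This yields \eqref{eq:Fc}.
\end{proof}

\subsection{Concluding remarks}
Theorem~\ref{thm:part} concerns odd $s$ only; for even $s$ the character is a series in $q^2$. There is a simpler interpretation valid for every $s$. The proof of the product formula and Proposition~\ref{prop:H} show that $\chi_{n,s}=H_{2n-4}(s,2-s)|_{z=1}$. When $3\nmid n+1$, this is closely related to the known descriptions of characters of $M(3,2n+2)$ in \cite{FJM,JM,FFW}.

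Two questions remain open here. First, the summand of \eqref{eq:Fb} contains a sum of $k-s+1$ monomials, and we do not know whether a different quadratic form would allow a single monomial. Second, our proofs are combinatorial and do not construct bases. For $n\le5$ and odd $s$, the corresponding partitions are known to index bases of $Z$-monomials; see \cite[Remark 4.1]{TT2} for this result of Ito. It would be interesting to know whether $\sC_{n,s}$ does so for every $n$, with the colors recording a choice of $Z$-operator.

\begin{thebibliography}{99}

\bibitem{BKRS} K.~Baker, S.~Kanade, M.~C. Russell, and C.~Sadowski, \emph{Principal subspaces of basic modules for twisted affine Lie algebras, $q$-series multisums, and Nandi's identities}, Algebr. Comb. \textbf{6} (2023), 1533--1556; arXiv:2208.14581.

\bibitem{Bre} D.~M. Bressoud, \emph{A generalization of the Rogers--Ramanujan identities for all moduli}, J. Combin. Theory Ser. A \textbf{27} (1979), 64--68.

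\bibitem{BJM} K.~Bringmann, C.~Jennings-Shaffer, and K.~Mahlburg, \emph{Proofs and reductions of various conjectured partition identities of Kanade and Russell}, J. Reine Angew. Math. \textbf{766} (2020), 109--135.

\bibitem{DJK} J.~Dousse, F.~Jouhet, and I.~Konan, \emph{Combinatorial approach to Andrews--Gordon and Bressoud type identities}, arXiv:2403.05414.

\bibitem{FFW} B.~Feigin, O.~Foda, and T.~A. Welsh, \emph{Andrews--Gordon identities from combinations of Virasoro characters}, arXiv:math-ph/0504014.

\bibitem{FJM} B.~Feigin, M.~Jimbo, and T.~Miwa, \emph{Vertex operator algebra arising from the minimal series $M(3,p)$ and monomial basis}, arXiv:math/0012193.

\bibitem{JM} P.~Jacob and P.~Mathieu, \emph{A quasi-particle description of the $\mathcal M(3,p)$ models}, Nuclear Phys. B \textbf{733} (2006), 205--232.

\bibitem{KR} S.~Kanade and M.~C. Russell, \emph{Staircases to analytic sum-sides for many new integer partition identities of Rogers--Ramanujan type}, Electron. J. Combin. \textbf{26} (2019), Paper 1.6.

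\bibitem{Kur} K.~Kur\c{s}ung\"oz, \emph{Parity considerations in Andrews--Gordon identities}, European J. Combin. \textbf{31} (2010), 976--1000.

\bibitem{KS} K.~Kur\c{s}ung\"oz and H.~\"Omr\"uuzun Seyrek, \emph{Construction of evidently positive series and an alternative construction for a family of partition generating functions due to Kanade and Russell}, arXiv:2106.12847.

\bibitem{Nan} D.~Nandi, \emph{Partition identities arising from the standard $A_2^{(2)}$-modules of level 4}, Ph.D. thesis, Rutgers University, 2014.

\bibitem{Ros} H.~Rosengren, \emph{Proofs of some partition identities conjectured by Kanade and Russell}, Ramanujan J. \textbf{61} (2023), 295--317.

\bibitem{Sil} A.~V. Sills, \emph{An invitation to the Rogers--Ramanujan identities}, CRC Press, 2018.

\bibitem{TT1} M.~Takigiku and S.~Tsuchioka, \emph{A proof of conjectured partition identities of Nandi}, Amer. J. Math. \textbf{146} (2024), 405--433.

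\bibitem{TT2} M.~Takigiku and S.~Tsuchioka, \emph{A generalization of partition identities of G\"ollnitz--Gordon, Rogers--Ramanujan and Nandi}, arXiv:2606.31821.

\bibitem{Wan} L.~Wang, \emph{Proofs of four Takigiku--Tsuchioka conjectures on level $2$ principal characters of $A_{2\ell-1}^{(2)}$}, arXiv:2610.18666.

\bibitem{War} S.~O. Warnaar, \emph{The Andrews--Gordon identities and $q$-multinomial coefficients}, Comm. Math. Phys. \textbf{184} (1997), 203--232.

\end{thebibliography}
\end{document}
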